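\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oi}{\Omega^{\infty}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Topologies on $S$-categories\\ under minimal exactness assumptions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en and Vezzosi proved that topologies on an $S$-category $T$ correspond to the $t$-complete localizations of the category of pre-stacks which preserve all finite homotopy limits. We determine exactly which finite limits are needed. Their theorem holds for all $T$ with a class $\D$ of finite shapes in place of all finite shapes if and only if $\D$ has positive cohomological dimension over every prime field, and some member of $\D$ contains a non-empty sieve which is not coinitial. For ordinary categories $T$ the first condition alone is necessary and sufficient. For instance, limits indexed by the $2$-sphere are then enough.

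Without $t$-completeness, the same conditions force a localization to lie between the sheaves and the hypersheaves of a unique topology. An example built from Morava $K$-theory shows that they do not force it to be left exact. In the last part we extend the correspondence to $(\infty,n)$-categories, for every finite $n$.
\end{abstract}

\medskip
\textsf{MSC-class:} 18F10; 18N60; 18N55; 18N65; 55P60.

\tableofcontents

\section{Introduction}

This paper deals with the classification of localizations of categories of pre-stacks by Grothendieck topologies. Its purpose is to find how much exactness such a classification requires.

\begin{center}\textbf{Topologies and left exact localizations}\end{center}

We first recall the results to be strengthened. Let $T$ be a small $S$-category, that is, a simplicially enriched category, and let $SPr(T)$ be its model category of pre-stacks. A \textit{topology} on $T$ is a Grothendieck topology $\tau$ on $\Ho(T)$. Inverting the $\tau$-local equivalences gives the model category of stacks $SPr_{\tau}(T)$. A localization is \textit{$t$-complete} if its truncated objects detect its equivalences.

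\begin{thm}\emph{(\cite[Thm. 3.8.3]{tv})}\label{tv}
The rule $\tau\mapsto SPr_{\tau}(T)$ is a bijection from the topologies on $T$ to the $t$-complete left exact Bousfield localizations of $SPr(T)$.
\end{thm}

Let us say that a localization \textit{lies over} $\tau$ if it inverts the $\tau$-covering sieves and inverts only $\tau$-local equivalences. Its local objects are then sheaves, and include all hypersheaves. When $t$-completeness is dropped, the following statement remains.

\begin{thm}\emph{(\cite[Prop. 6.2.2.17 and 6.5.2.19]{htt}, \cite{abfj2})}\label{lu}
Every left exact Bousfield localization of $SPr(T)$ lies over a unique topology.
\end{thm}

Both theorems assume that all finite homotopy limits are preserved. Some assumption of this kind is needed: Postnikov truncations are $t$-complete and preserve products, but do not come from topologies.

\begin{center}\textbf{Finite shapes}\end{center}

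A \textit{finite shape} is an $\infty$-category $K$ presented by a finite simplicial set. Finite posets and finite CW complexes are examples. For a prime field $\F$ (that is, $\Q$ or $\F_{p}$), the \textit{cohomological dimension} $\cd_{\F}K$ is the least $d\geq 0$ such that $\lim^{i}_{K}$ vanishes on diagrams of $\F$-vector spaces for all $i>d$. A \textit{sieve} in $K$ is a full subcategory $K'$ containing the source of every morphism whose target is in $K'$. It is \textit{coinitial} if $K'\times_{K}K_{/k}$ is weakly contractible for all $k\in K$. We consider two conditions on a class $\D$ of finite shapes.

\begin{enumerate}
\item[(C)] For every prime field $\F$, there is a $K\in\D$ with $\cd_{\F}K>0$.
\item[(S)] Some $K\in\D$ contains a non-empty sieve which is not coinitial.
\end{enumerate}

We call $\D$ \textit{sufficient for $T$} if $\tau\mapsto SPr_{\tau}(T)$ is a bijection from the topologies on $T$ to the $t$-complete left Bousfield localizations of $SPr(T)$ which preserve the limits indexed by members of $\D$. Theorem \ref{tv} says that the class of all finite shapes is sufficient. Our main result finds all the classes which can replace it.

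\begin{thm}\emph{(Thm. \ref{class})}\label{A}
Let $\D$ be a class of finite shapes.
\begin{enumerate}
\item $\D$ is sufficient for all small $S$-categories if and only if it satisfies \emph{(C)} and \emph{(S)}.
\item $\D$ is sufficient for all small ordinary categories if and only if it satisfies \emph{(C)}.
\end{enumerate}
\end{thm}

For example, fix a sphere $S^{d}$ with $d\geq 1$. Over an ordinary category, a $t$-complete localization which preserves limits indexed by $S^{d}$ comes from a topology. Over a general $S$-category this is false, and it becomes true again if binary products are preserved as well. In contrast, the finite discrete shapes together with all finite simply connected rationally acyclic complexes are not sufficient even for the point.

The positive half of Theorem \ref{A} is deduced from a strengthening of Theorem \ref{lu}, which assumes neither $t$-completeness nor accessibility.

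\begin{thm}\emph{(Thm. \ref{main})}\label{B}
Assume that $\D$ satisfies \emph{(C)}, and that either $\D$ satisfies \emph{(S)} or $T$ is an ordinary category. Then every localization of the pre-stacks on $T$ which preserves $\D$-limits lies over a unique topology.
\end{thm}

The proofs of Theorems \ref{tv} and \ref{lu} rest on the stability of the inverted morphisms under base change and diagonals, and neither is available here. Nor can one read the topology from the presheaves of sets, since $S^{2}$-limits of sets are trivial. We first show that the inverted morphisms are stable under linearization. We then use a non-zero cohomology class of $K$ to build a $K$-diagram of trivial torsors whose limit is supported on a prescribed subobject. This recovers base change for the images of the inverted morphisms, and hence the topology. Finally, we show that the fibers of an inverted morphism are locally acyclic and have locally abelian fundamental groups.

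\begin{center}\textbf{The role of $t$-completeness}\end{center}

One would like to conclude in Theorem \ref{B} that the localization is left exact. This is true for some shapes, and false in general.

\begin{thm}\emph{(Thm. \ref{circle} and Thm. \ref{chrom})}
\begin{enumerate}
\item A localization of a category of pre-stacks is left exact if it preserves equalizers, or if it preserves binary products and $S^{1}$-limits.
\item There are a class $\D$ of two finite shapes satisfying \emph{(C)} and \emph{(S)}, and a left Bousfield localization of some $SPr(T)$, which preserves $\D$-limits and is not left exact.
\end{enumerate}
\end{thm}

We do not determine which classes $\D$ force left exactness in the absence of $t$-completeness. The example shows that the answer involves more than ordinary cohomology.

\begin{center}\textbf{Topologies on $(\infty,n)$-categories}\end{center}

In \cite[Rem. 3.8.7 (4)]{tv} it is proposed to define topologies on $n$-categories so that Theorem \ref{tv} remains true, and the resulting notion is expected to involve more than the homotopy category. With left exactness understood in the enriched sense (Definition \ref{nlex}), no further structure appears.

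\begin{thm}\emph{(Thm. \ref{higher})}
Let $T$ be a small $(\infty,n)$-category, with $2\leq n<\infty$. The $t$-complete left exact localizations of the category of presheaves of $(\infty,n-1)$-categories on $T$ are in bijection with the Grothendieck topologies on $\Ho(T)$.
\end{thm}

\begin{center}\textbf{Organization of the paper}\end{center}

\textsf{Section 2} contains preliminaries on localizations and two connectivity estimates. Theorem \ref{B} is proved in \textsf{Section 3}. In \textsf{Section 4} we show that (C) and (S) are necessary. \textsf{Section 5} treats localizations which are not $t$-complete. \textsf{Section 6}, which does not depend on Sections 3--5, treats $(\infty,n)$-categories.

\begin{center}\textbf{Related works}\end{center}

Anel, Biedermann, Finster and Joyal extended Theorems \ref{tv} and \ref{lu} to arbitrary $\infty$-topoi \cite{abfj2}. Dheer recently proved that every $\infty$-topos is a category of sheaves on some site \cite{dh}. These works take left exactness as given. Criteria for left exactness in terms of diagonals or path spaces are found in \cite{abfj1} and \cite{rss}. They apply to classes of morphisms already known to be stable under base change, or to localizations defined compatibly on all slices. We assume no such structure. The commutation of colimits with limits of prescribed shapes is studied in \cite{bjls,re2,du}.

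Several ingredients are borrowed. The sequential colimit of limits in Lemma \ref{lin} is modelled on Goodwillie's linearization \cite{go}. Section 4 uses the nullification functors of Bousfield and Dror Farjoun \cite{fa}, and the fact that acyclic maps are epimorphisms \cite{ra}. Section 5 uses the topoi of parametrized objects of Joyal and Hoyois \cite{ho}, and a theorem of Bousfield \cite{bo}. The use of fully faithful morphisms as sieves in Section 6 goes back to Street's sheaf theory on $2$-categories \cite{st}. A theory of $(\infty,2)$-topoi based on a different exactness condition is developed in \cite{am}.

\medskip
\noindent\textbf{Notations and conventions.}
We use the language of \cite{htt}, so all limits, colimits and fibers are homotopy invariant. We write $P(T)$ for the $\infty$-category of presheaves of spaces presented by $SPr(T)$, $h_{t}$ for a representable object, and $1$ for the final object. \textit{Discrete} means $0$-truncated, and $\pi_{0}$ of a pre-stack is taken objectwise. A \textit{point} of $Y\in P(T)$ is a point of some $Y(t)$. We identify $P(T)/Y$ with $P(T/Y)$. The limit of a constant $K$-diagram with value $X$ is denoted by $X^{K}$; it has $X$ as a natural retract if $K\neq\emptyset$. A space is $(-1)$-connected if it is non-empty, and $n$-connectedness is no condition for $n\leq -2$. Modules over $\F$ are objects of the derived $\infty$-category, and $M[1]$ is the suspension of $M$.

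\section{Review of localizations and finite limits}

\subsection{Localizations}

A \textit{localization} $L$ of a presentable $\infty$-category is the reflection onto a full subcategory, whose objects are called \textit{local}. The left Bousfield localizations of $SPr(T)$ correspond to the accessible localizations of $P(T)$. We always write $W$ for the class of morphisms inverted by $L$. It has the two-out-of-three property, and is stable under retracts, cobase change, and colimits in the category of arrows.

The functor $L$ preserves $K$-limits if and only if $W$ is stable under $K$-limits, since a limit of local objects is local. It is left exact if and only if $W$ is stable under base change \cite[Prop. 6.2.1.1]{htt}. It is $t$-complete if and only if $W$ contains every $f$ such that $\Map(f,X)$ is an equivalence for all truncated local $X$. This agrees with the definition in \cite{tv}, which uses $\pi_{0}\Map(f,X)$, because truncated local objects are stable under powers by spaces. In particular $L$ is $t$-complete if every local object is a limit of truncated local objects.

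For a topology $\tau$ on $T$, we write $W_{\tau}$ for the class of local equivalences. A \textit{covering} is a morphism which is locally surjective on $\pi_{0}$. Coverings are stable under base change. A morphism is in $W_{\tau}$ if and only if it and all its iterated diagonals are coverings, if and only if its fibers over all points of the target are locally equivalent to $1$ (see \cite[\S 3.1 and \S 3.3]{tv}).

\begin{lem}\label{over}
A localization of $P(T)$ lies over at most one topology. If it lies over $\tau$ and is $t$-complete, then $W=W_{\tau}$.
\end{lem}

\pf A sieve belongs to $W_{\tau}$ exactly when it is covering, so $\tau$ consists of the sieves in $W$. A truncated local object is a truncated sheaf, and therefore a hypersheaf \cite[Lem. 6.5.2.9]{htt}. Thus $t$-completeness gives $W_{\tau}\subset W$. \epf

\subsection{Cohomological dimension}

Let $K$ be a finite shape. For a diagram $M$ of modules, or of abelian groups, we write $\Gamma(K;M)$ for its derived limit. For a diagram $\A$ of abelian groups we put $H^{i}(K;\A)=\pi_{-i}\Gamma(K;\A)$. These groups are computed by a bounded cochain complex whose terms are finite products of values of $\A$. Hence they commute with filtered colimits, and over a field $\F$ one has
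$$\Gamma(K\times K';M\boxtimes M')\simeq\Gamma(K;M)\otimes\Gamma(K';M').$$
For non-empty shapes it follows that $\cd_{\F}(K\times K')=\cd_{\F}K+\cd_{\F}K'$. The upper bound is obtained by computing a limit over $K\times K'$ in two steps.

\begin{lem}\label{large}
If $L$ preserves $K$-limits for a finite shape with $\cd_{\F}K>0$, then it preserves $K'$-limits for connected finite shapes $K'$ with $\cd_{\F}K'$ arbitrarily large.
\end{lem}

\pf Some component $K_{0}$ of $K$ has positive dimension. Extending diagrams by the final object shows that $L$ preserves $K_{0}$-limits. Take $K'=K_{0}^{r}$. \epf

An abelian group is \textit{$\Q$-primary} if it is a rational vector space, and \textit{$\F_{p}$-primary} if it is a $p$-power torsion group. A space is \textit{$\F$-primary} if it is simply connected and its homotopy groups are $\F$-primary. For a simply connected space it is equivalent to ask that its reduced integral homology be $\F$-primary, or that it be acyclic over all prime fields other than $\F$.

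\begin{lem}\label{conn}
Let $d=\cd_{\F}K$ and $n\geq 2$. The limit of a $K$-diagram $X$ of $(n-1)$-connected $\F$-primary spaces is $(n-d-1)$-connected. If $d=0$ it is $\F$-primary.
\end{lem}

\pf We may assume $n\geq d$. One has $H^{i}(K;\A)=0$ for $i>d$ whenever $\A$ has $\F$-primary values. For $\F=\F_{p}$ this follows by filtering $\A$ by the kernels of the powers of $p$.

For $m\geq n$, a fiber of $\lim\tau_{\leq m}X\to\lim\tau_{\leq m-1}X$ is the limit of a diagram of Eilenberg--Mac Lane spaces with homotopy groups $\pi_{m}X$. The obstruction to the existence of a point lies in $H^{m+1}(K;\pi_{m}X)=0$, and the $i$-th homotopy group of the fiber is $H^{m-i}(K;\pi_{m}X)$. So this fiber is $(m-d-1)$-connected. If $d=0$ its only homotopy group is the $\F$-primary group $H^{0}(K;\pi_{m}X)$. Finally, the connectivity of $\lim X\to\lim\tau_{\leq m}X$ tends to infinity with $m$, because $K$ is finite. \epf

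For a pointed space $C$, let $\widetilde{\F}[C]$ be its module of reduced chains. For a connective module $M$ there is a natural assembly map $\theta:C\wedge\Oi M\to\Oi(\widetilde{\F}[C]\otimes M)$. When $M$ is a $K$-diagram, its limit is a map
$$\theta_{K}:\lim_{k\in K}\,(C\wedge\Oi M_{k})\longrightarrow\Oi\bigl(\widetilde{\F}[C]\otimes\Gamma(K;M)\bigr).$$

\begin{lem}\label{theta}
Let $d=\cd_{\F}K$ and $M=\A[j]$, where $\A$ is a diagram of $\F$-vector spaces and $j\geq 2$. Then the fibers of $\theta_{K}$ are $(2j-d-2)$-connected.
\end{lem}

\pf Put $A=\Oi(\A_{k}[j])$. The map $\theta$ is the composite
$$C\wedge A\longrightarrow\Oi\Sigma^{\infty}(C\wedge A)\longrightarrow\Oi(\widetilde{\F}[C]\otimes\A_{k}[j]).$$
By the Freudenthal theorem the first map has a $(2j-2)$-connected fiber. The same theorem shows that the counit $\Sigma^{\infty}A\to\A_{k}[j]$ has a $(2j-1)$-connected fiber, and so does the second map. The source and target of $\theta$ are $\F$-primary; for the source this is seen on homology. So the fiber of $\theta$ is $(2j-2)$-connected and $\F$-primary. A fiber of $\theta_{K}$ is a limit of such spaces, and Lemma \ref{conn} applies. \epf

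\section{The topology underlying a localization}

This section proves the positive half of the classification. We linearize the class $W$, use this to construct a topology, and then show that $W$ consists of local equivalences.

\subsection{Statement}

\begin{thm}\label{main}
Let $T$ be a small $S$-category and $\D$ a class of finite shapes satisfying \emph{(C)}. Assume that $\D$ satisfies \emph{(S)} or that $T$ is an ordinary category. Then every localization $L$ of $P(T)$ which preserves $\D$-limits lies over a unique topology $\tau$. If $L$ is $t$-complete, it is the localization $SPr_{\tau}(T)$.
\end{thm}

We keep these hypotheses for the whole section. In the next two subsections we also fix a prime field $\F$ and, using Lemma \ref{large}, a connected finite shape $K$ such that $L$ preserves $K$-limits and $d=\cd_{\F}K\geq 2$. We choose a diagram $\A$ of $\F$-vector spaces and a non-zero class $\alpha\in H^{d}(K;\A)$, and put
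$$\Gamma=\Gamma(K;\A)[d].$$
The class $\alpha$ is a morphism of $K$-diagrams $\F\to\A[d]$, and also a split injection $\F\to\Gamma$. Each component $\alpha_{k}:\F\to\A_{k}[d]$ is null, because $d>0$.

\subsection{Linearization}

Let $B$ be a discrete pre-stack. Since $B^{K}\simeq B$, the forgetful functor $P(T)/B\to P(T)$ preserves limits indexed by $K$ and its powers. Let $\Mod(B)$ be the $\infty$-category of presheaves of connective $\F$-modules on $T/B$. The functor $\Oi:\Mod(B)\to P(T)/B$ is conservative and preserves sifted colimits. We write $\F_{B}[-]$ for its left adjoint.

Let $W_{B}$ be the class of morphisms $\varphi$ in $\Mod(B)$ such that $\Oi(\varphi\oplus N)\in W$ for all $N\in\Mod(B)$. It is stable under composition, finite direct sums and sifted colimits. It is therefore stable under all colimits of arrows.

\begin{lem}\label{lin}
If $f:X\to Y$ is a morphism over $B$ which belongs to $W$, then $\F_{B}[f]\in W_{B}$.
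\end{lem}

\pf For a pointed space $C$ put
$$\Phi_{r}(C)=\lim_{K^{r}}\,\bigl(C\wedge\Oi(\A[d]^{\boxtimes r})\bigr).$$
Multiplication by $\alpha$ in a new variable gives maps $\Phi_{r}\to\Phi_{r+1}$. They are compatible with the maps $\theta_{K^{r}}:\Phi_{r}(C)\to\Oi(\widetilde{\F}[C]\otimes\Gamma^{\otimes r})$, whose fibers are $(rd-2)$-connected by Lemma \ref{theta}. We obtain a natural equivalence
$$\mathrm{colim}_{r}\,\Phi_{r}(C)\simeq\Oi\bigl(\widetilde{\F}[C]\otimes\mathrm{colim}_{r}\,\Gamma^{\otimes r}\bigr).$$
All the classes $\alpha^{\otimes r}$ are non-zero, so $\F$ is a retract of $\mathrm{colim}_{r}\,\Gamma^{\otimes r}$. Thus $\Oi\widetilde{\F}[C]$ is a natural retract of $\mathrm{colim}_{r}\,\Phi_{r}(C)$.

Apply these functors fiberwise to pointed objects $C$ of $P(T)/B$. The fiberwise smash product of $C$ with a pointed space is a colimit of copies of $C$ and $B$, so it preserves morphisms in $W$. Hence each $\Phi_{r}$ preserves them, and so does $\Oi\widetilde{\F}[-]$. For $Z\in P(T)/B$, the pointed morphism $f\sqcup Z\sqcup B$ now gives $\Oi(\F_{B}[f]\oplus\F_{B}[Z])\in W$. Every $N\in\Mod(B)$ is the geometric realization of a simplicial module with terms of the form $\F_{B}[Z]$, and the lemma follows. \epf

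We call $M\in\Mod(B)$ \textit{$W$-trivial} if $M\to 0$ is in $W_{B}$. Such modules are stable under colimits, and in particular under tensor products with connective $\F$-modules.

\begin{lem}\label{coker}
With $f$ as in Lemma \ref{lin}, the cokernel of $\pi_{0}\F_{B}[f]$ is $W$-trivial.
\end{lem}

\pf Let $M$ be the cofiber of $\F_{B}[f]$. The arrow $M\to 0$ is the push-out of $\mathrm{id}_{0}\leftarrow\F_{B}[f]\to\mathrm{id}_{\F_{B}[Y]}$, so $M$ is $W$-trivial. For $N\in\Mod(B)$, all the projections
$$\Oi\bigl((\A_{k}[d-1]\otimes M)\oplus N\bigr)\longrightarrow\Oi N$$
are therefore in $W$. So is their limit $\Oi((\Gamma[-1]\otimes M)\oplus N^{K})\to\Oi(N^{K})$, and so is its retract $\Oi(M[-1]\oplus N)\to\Oi N$. This says that $M'=\tau_{\geq 0}(M[-1])$ is $W$-trivial. The cofiber of $M'[1]\to M$ is then $W$-trivial, and it is $\pi_{0}M$. \epf

\subsection{Construction of the topology}

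The next lemma is our substitute for base change. It isolates the zero locus of a section by a $K$-limit of trivial bundles.

\begin{lem}\label{twist}
Let $M\in\Mod(B)$ be discrete, let $s:Z\to\Oi M$ be a morphism of pre-stacks, and let $Z_{0}\subset Z$ be the inverse image of the zero section. There is a $K$-diagram $Z^{s}$ in $P(T)/Z$ with the following properties.
\begin{enumerate}
\item For each $k$, one has $Z^{s}_{k}\simeq Z\times_{B}\Oi(\A_{k}[d-1]\otimes M)$ over $Z$.
\item Its limit in $P(T)$ is equivalent over $Z^{K}$ to $Z_{0}^{K}\times_{B}\Oi(\Gamma[-1]\otimes M)$.
\end{enumerate}
\end{lem}

\pf Let $Z^{s}_{k}$ be the pull-back of the zero section along
$$Z\stackrel{s}{\longrightarrow}\Oi M\stackrel{\alpha_{k}}{\longrightarrow}\Oi(\A_{k}[d]\otimes M).$$
A null-homotopy of $\alpha_{k}$ gives (1). As $\Oi M$ is discrete, $\lim Z^{s}$ is the pull-back of the zero section along
$$Z^{K}\longrightarrow\Oi M\stackrel{\alpha}{\longrightarrow}\Oi(\Gamma\otimes M).$$
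The second map is injective on $\pi_{0}$, so the pull-back lies over $Z_{0}^{K}$. On $Z_{0}^{K}$ the composite factors through the zero section, which gives (2). \epf

\begin{prop}\label{image}
Let $f:X\to Y$ be in $W$, let $B=\pi_{0}Y$, and let $R\subset B$ be the image of $\pi_{0}f$. Then every base change of $R\to B$ is in $W$.
\end{prop}

\pf Call $Z\in P(T)/B$ \textit{good} if $R\times_{B}Z\to Z$ is in $W$. Good objects are stable under colimits, retracts and $K$-limits.

\medskip
\textsf{Step 1:} \textit{$Z=\Oi N$ is good for every $N\in\Mod(B)$.} Let $M$ be the cokernel of $\pi_{0}\F_{B}[f]$. Its value is $0$ at the points of $R$ and $\F$ at the other points of $B$. The class of $1$ is a section of $M$ with zero locus $R$. Let $s$ be its composite with $Z\to B$, so that $Z_{0}=R\times_{B}Z$. By Lemma \ref{coker} and Lemma \ref{twist} (1), each $Z^{s}_{k}\to Z$ is in $W$. Since $M$ vanishes over $R$, the limit of these morphisms is $Z_{0}^{K}\to Z^{K}$. It has $Z_{0}\to Z$ as a retract.

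\medskip
\textsf{Step 2:} \textit{If $Z\times\Oi N$ is good for all $N\in\Mod(1)$, then every subobject $U\subset Z$ is good.} Apply Lemma \ref{twist} over the final pre-stack, with
$$M=\F[\pi_{0}Z]/\F[\pi_{0}U],\qquad s(z)=[z].$$
The zero locus of $s$ is $U$, and each $Z^{s}_{k}$ is good by assumption. So their limit $U^{K}\times\Oi(\Gamma[-1]\otimes M)$ is good, and so is its retract $U$.

A discrete object $Z$ over $B$ is a subobject of $\Oi\F_{B}[Z]$. By Steps 1 and 2 it is good. If $T$ is an ordinary category, every pre-stack is a colimit of discrete ones, and the proof is complete. We assume from now on that (S) holds.

\medskip
\textsf{Step 3:} \textit{$Z\times B$ is good for every $Z\in P(T)$.} Choose $I\in\D$ and a non-empty sieve $I'\subset I$ which is not coinitial. Let $A$ be the $I$-diagram of spaces obtained by left Kan extension of the final $I'$-diagram. Its value $A_{i}$ is the classifying space of $I'\times_{I}I_{/i}$. This is contractible for $i\in I'$, but not for all $i$. By adjunction $\Map(A,A)$ is contractible, so a morphism $1\to A$ would be inverse to $A\to 1$. Hence $\lim_{I}A=\emptyset$, and $\lim_{I''}A=\emptyset$ for some component $I''$ of $I$.

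Define two $I$-diagrams of pre-stacks by
$$J_{i}=R\sqcup_{A_{i}\times R}(A_{i}\times B),\qquad D_{i}=\begin{cases}Z&\text{if }i\in I',\\ 1&\text{otherwise.}\end{cases}$$
The second one makes sense because $I'$ is a sieve. The projection $J_{i}\to B$ has contractible fibers over $R$, and fibers $A_{i}$ elsewhere. We know that $B$ is good, that is, $R\to B$ is in $W$. So $R\to J_{i}$ and $J_{i}\to B$ are in $W$. For $i\in I'$ the latter is an equivalence. It follows that $D_{i}\times J_{i}\to D_{i}\times B$ is in $W$ for all $i$, and so is the limit of these morphisms.

This limit has $Z\times R\to Z\times B$ as a retract. The inclusion comes from the natural maps $Z\to D_{i}$ and $R\to J_{i}$. The retraction evaluates $D$ at an object of $I'$ and restricts the other factor to $I''$, where $\lim_{I''}J=R$ and $\lim_{I''}B=B$.

\medskip
By Steps 2 and 3, all subobjects of $Z\times B$ are good. If $Z$ is any object over $B$, its graph $Z\to Z\times B$ is a monomorphism because $B$ is discrete. So $Z$ is good. \epf

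\begin{cor}\label{top}
There is a topology $\tau$ on $T$ such that all $\tau$-covering sieves are in $W$ and all morphisms in $W$ are $\tau$-coverings.
\end{cor}

\pf Let $W^{u}$ be the class of morphisms all of whose base changes are in $W$. It has the two-out-of-three property. Since colimits are universal, membership in $W^{u}$ can be tested on base changes to representable objects. Let $\tau$ consist of the sieves $R\to h_{t}$ in $W^{u}$. It contains the maximal sieves and is stable under pull-back. Suppose that $R\in\tau$, and that the pull-back of a sieve $R'\subset h_{t}$ along every element of $R$ is in $\tau$. Then $R\cap R'\to R$ is in $W^{u}$. So are $R\to h_{t}$ and its base change $R\cap R'\to R'$, and hence $R'\in\tau$. Thus $\tau$ is a topology. The last assertion is Proposition \ref{image}. \epf

\subsection{Local equivalences}

We now use condition (C) for all prime fields. The word \textit{locally} refers to the topology of Corollary \ref{top}.

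\begin{prop}\label{loceq}
Every morphism $f:X\to Y$ in $W$ is a $\tau$-local equivalence.
\end{prop}

\pf We write $F_{y}$ for the fiber of $f$ at a point $y$ of $Y$. It is locally non-empty.

\medskip
\textsf{Step 1:} \textit{The reduced integral homology of the fibers vanishes locally.} Let $C=Y\sqcup_{X}Y$, pointed over $Y$ by the first inclusion. This inclusion is in $W$, and $C_{y}$ is the unreduced suspension of $F_{y}$. Fix a prime field $\F$ and an integer $m\geq 0$. By Lemma \ref{large}, $L$ preserves $K$-limits for some $K$ with $d=\cd_{\F}K\geq 2m+2$. Choose an $\F$-linear $\A$ with $H^{d}(K;\A)\neq 0$, and put $j=d-m$ and $A_{k}=\Oi(\A_{k}[j])$.

The sections $Y\to C\wedge_{Y}A_{k}$ of the fiberwise smash products are in $W$. So their limit
$$Y^{K}\longrightarrow\lim_{k}\,(C\wedge_{Y}A_{k})$$
is in $W$, and is a covering. Its base change along $Y\to Y^{K}$ is again a covering. In other words, every point of $\lim_{k}(C_{y}\wedge A_{k})$ lies locally in the base component. As $2j-d-2\geq 0$, Lemma \ref{theta} shows that $\theta_{K}$ is surjective on $\pi_{0}$. Hence the presheaf
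$$y\longmapsto\pi_{0}\bigl(\widetilde{\F}[C_{y}]\otimes\Gamma(K;\A)[j]\bigr)$$
vanishes locally. It has $\widetilde{H}_{m}(C_{y};\F)\otimes H^{d}(K;\A)$ as a direct summand.

So the reduced homology sheaves of the fibers vanish over every prime field. Vanishing over all the $\F_{p}$ makes the integral homology sheaves uniquely divisible. Vanishing over $\Q$ then makes them zero.

\medskip
\textsf{Step 2:} \textit{The fundamental groups of the fibers are locally abelian.} Choose $\F$, $K$, $\A$ and $\alpha$ as in \S 3.1, and put $A_{k}=\Oi(\A_{k}[d])$. By Lemma \ref{theta}, for every space $U$ there is a natural bijection
\begin{equation}\label{pi0}
\pi_{0}\lim_{k}\,(U_{+}\wedge A_{k})\simeq H_{0}(U;\F)\otimes H^{d}(K;\A).
\end{equation}
Let $Z\to X$ be any morphism. For a point $x$ of $X$, write $Z_{x}$ and $Z_{f(x)}$ for the fibers of $Z\to X$ and $Z\to Y$. Put
$$X_{k}=X\sqcup_{Z}(Z\times A_{k}),\qquad Y_{k}=Y\sqcup_{Z}(Z\times A_{k}).$$
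Each $X_{k}\to Y_{k}$ is a cobase change of $f$, so $g:\lim X_{k}\to\lim Y_{k}$ is in $W$. By Step 1 applied to $g$, its fibers are locally connected. Thus $g$ is locally injective on $\pi_{0}$.

Let $z,z'\in Z_{x}$ have images in the same component of $Z_{f(x)}$. The fiber of $\lim X_{k}\to X^{K}$ at the constant point $x$ is $\lim_{k}((Z_{x})_{+}\wedge A_{k})$. Let $\xi_{0}$ be its base point, and let $\xi$ be a point corresponding under (\ref{pi0}) to $([z]-[z'])\otimes\alpha$. By the naturality of (\ref{pi0}), $g(\xi)$ and $g(\xi_{0})$ lie in the same component. So $\xi$ and $\xi_{0}$ lie locally in the same component of $\lim X_{k}$. The projection to $X^{K}$ has a section through $\xi_{0}$, so its monodromy fixes the base component of the fiber. Therefore $\xi$ lies locally in that component. By (\ref{pi0}), $z$ and $z'$ lie locally in the same component of $Z_{x}$.

Take $Z=X^{S^{1}}\times_{Y^{S^{1}}}Y$, mapping to $X$ by evaluation at the base point. Then $Z_{x}$ is the space of loops of $F_{f(x)}$ based at $x$, and $Z_{f(x)}$ is its free loop space. We conclude that conjugate elements of $\pi_{1}(F_{f(x)},x)$ are locally equal.

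\medskip
\textsf{Step 3:} Let $x\in X(t)$, and let $F$ be the fiber of $f$ at $f(x)$, viewed as a pointed pre-stack on $T/t$. It is locally connected. Suppose that its homotopy sheaves vanish in degrees less than $n$, with $n\geq 1$. Then the objectwise $(n-1)$-connected cover $F'\to F$ is a local equivalence. Local equivalences induce isomorphisms on homology sheaves: the endofunctor $\Oi\Z[-]$ of spaces preserves sifted colimits, so it is a colimit of finite powers, and it preserves $W_{\tau}$. By Step 1 and the Hurewicz theorem for $F'$, the sheaf $\pi_{n}(F)$ has trivial abelianization. It is abelian, by Step 2 if $n=1$, and so it vanishes. Thus all the fibers of $f$ are locally equivalent to $1$. \epf

Theorem \ref{main} follows from Corollary \ref{top}, Proposition \ref{loceq} and Lemma \ref{over}. \epf

\section{Sufficient classes of shapes}

We show that neither (C) nor (S) can be weakened, and deduce the classification.

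\subsection{Necessity of the cohomological condition}

\begin{prop}\label{necC}
For each prime field $\F$ there is an accessible $t$-complete localization of spaces which is not left exact, and which preserves $K$-limits for all finite shapes with $\cd_{\F}K=0$.
\end{prop}

\pf Let $M$ be the simply connected Moore space with $H_{2}(M;\Z)=\F$, and let $L$ be the localization at $M\to *$. We use two properties of nullifications \cite[\S 1.H]{fa}: the fibers of $X\to LX$ have contractible localization, and any map whose fibers have contractible localization is in $W$.

By the universal coefficient theorem for homotopy groups, $X$ is local if and only if, at every base point,
$$\mathrm{Hom}_{\Z}(\F,\pi_{n}X)=0\quad(n\geq 2),\qquad\mathrm{Ext}_{\Z}(\F,\pi_{n}X)=0\quad(n\geq 3).$$
So local spaces are stable under Postnikov truncation, and $L$ is $t$-complete. Moreover a local $\F$-primary space is contractible.

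The space $LX$ is obtained by attaching cones on suspensions of $M$. This does not change $\pi_{0}$, $\pi_{1}$, or homology over the other prime fields. Hence $LX\simeq *$ if and only if $X$ is $\F$-primary.

If $\cd_{\F}K=0$, the fibers of $\lim X_{k}\to\lim LX_{k}$ are $\F$-primary by Lemma \ref{conn}. So this map is in $W$, and $L$ preserves $K$-limits. Finally, $L$ kills the Eilenberg--Mac Lane space $B^{2}\F$ and fixes its loop space, so it is not left exact. \epf

\subsection{Necessity of the sieve condition}

Let $A$ be a finite $2$-dimensional complex which is acyclic and not contractible, such as a spine of the Poincar\'e homology sphere. Let $T_{A}$ be the $S$-category with two objects $a$ and $b$, no endomorphisms other than the identities, $\Map(a,b)=A$ and $\Map(b,a)=\emptyset$.

\begin{prop}\label{necS}
The localization $L$ of $P(T_{A})$ at the morphism $h_{a}\to 1$ is $t$-complete and not left exact. It preserves $K$-limits whenever all non-empty sieves of $K$ are coinitial.
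\end{prop}

\pf A pre-stack $Y$ is a pair of spaces with a map $Y(b)\to Y(a)^{A}$. The constant map $Y(a)\to Y(a)^{A}$ is a monomorphism, because the suspension of $A$ is contractible. Call a point of $Y(b)$ \textit{null} if its image in $Y(a)^{A}$ is homotopic to a constant map, and \textit{essential} otherwise. The space of null points is
$$N(Y)=Y(b)\times_{Y(a)^{A}}Y(a)=\Map(1,Y).$$
Thus $Y$ is local if and only if $N(Y)\to Y(a)$ is an equivalence. We have
$$LY(a)=Y(a),\qquad LY(b)=Y(b)\sqcup_{N(Y)}Y(a).$$
Indeed this pre-stack is local, and the map to it from $Y$ is a cobase change of the push-out product of $N(Y)\to Y(a)$ with $h_{a}\to 1$. So a morphism is in $W$ exactly when it is an equivalence at $a$ and on the spaces of essential points.

Let $Y_{k}$ be a $K$-diagram. The morphism $\lim Y_{k}\to\lim LY_{k}$ is an equivalence at $a$, so it preserves and reflects essential points. Let $y=(y_{k})$ be an essential point of its target. The objects $k$ for which $y_{k}$ is essential form a sieve $K'$. It is non-empty because $N$ preserves limits. The fiber over $y$ is the limit of the fibers of $Y_{k}(b)\to LY_{k}(b)$ over the $y_{k}$, and these are contractible for $k\in K'$. If $K'$ is coinitial, this limit is contractible. This proves the assertion about $K$-limits.

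For $n\geq 2$, a map $A\to Y(a)$ is null-homotopic if and only if it becomes so in $\tau_{\leq n}Y(a)$. So local objects are stable under $\tau_{\leq n}$, and $L$ is $t$-complete. Finally, the identity of $b$ is an essential point of $h_{b}$, while $(h_{a}\times h_{b})(b)=\emptyset$. So the base change $h_{a}\times h_{b}\to h_{b}$ of $h_{a}\to 1$ is not in $W$. \epf

\subsection{The classification}

\begin{thm}\label{class}
Let $\D$ be a class of finite shapes.
\begin{enumerate}
\item $\D$ is sufficient for all small $S$-categories if and only if it satisfies \emph{(C)} and \emph{(S)}.
\item $\D$ is sufficient for all small ordinary categories if and only if it is sufficient for the point, if and only if it satisfies \emph{(C)}.
\end{enumerate}
\end{thm}

\pf The localizations $SPr_{\tau}(T)$ are pairwise distinct, $t$-complete and left exact, by Theorem \ref{tv}. Under the stated conditions there are no other $t$-complete localizations preserving $\D$-limits, by Theorem \ref{main}. If (C) fails, $\D$ is not sufficient for the point, by Proposition \ref{necC}. If (S) fails, it is not sufficient for $T_{A}$, by Proposition \ref{necS}. \epf

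\begin{cor}
If $\D$ satisfies \emph{(C)} and \emph{(S)}, every $t$-complete localization of an $\infty$-topos which preserves $\D$-limits is accessible and left exact.
\end{cor}

\pf Write the $\infty$-topos as a left exact localization of some $P(T)$, and apply Theorem \ref{main} to the composite localization. \epf

\begin{ex}\normalfont
Let $K$ be a connected finite CW complex. Then $\{K\}$ satisfies (C) unless $K$ is simply connected and rationally acyclic, in which case $\cd_{\Q}K=0$. To see this, put $G=\pi_{1}K$. If $G$ is infinite, then $\F[G]^{G}=0$, and the augmentation ideal of $\F[G]$ has non-zero $H^{1}$. If $G$ is finite, $H^{*}(K;\F[G])$ is the cohomology of the universal cover. It is non-zero in a positive degree for all $\F$ unless this cover is rationally acyclic, and then $|G|\chi(K)=1$ forces $G=1$.

The only non-empty sieve of $K$ is $K$, so (S) fails. It holds for the class consisting of $K$ and the discrete shape with two objects.
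\end{ex}

\section{Localizations which are not $t$-complete}

A localization lying over a topology need not be left exact. We give two classes of shapes which do force left exactness, and then show that (C) and (S) do not.

\subsection{Equalizers and the circle}

\begin{thm}\label{circle}
For a localization $L$ of $P(T)$ the following conditions are equivalent.
\begin{enumerate}
\item $L$ is left exact.
\item $L$ preserves equalizers.
\item $L$ preserves binary products and $S^{1}$-limits, that is, fixed points of actions of $\Z$.
\end{enumerate}
\end{thm}

\pf Clearly (1) implies (3). Assume (3), and let $u,v:Z\to X$ be two morphisms. For integers $a<b$ put
$$M_{a,b}=Z\times_{X\times X}X^{\{a,\dots,b\}}\simeq Z\times X^{b-a-1},$$
where the fibered product imposes $x_{a}=u(z)$ and $x_{b}=v(z)$. Repeating the end coordinates makes these objects a filtered diagram. Translation of the indices defines an action of $\Z$ on its colimit $M$.

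Filtered colimits commute with finite limits. So $M^{h\Z}$ is the colimit of the equalizers $E_{a,b}$ of the two maps $M_{a,b}\to M_{a,b+1}$ which repeat the first and the last coordinate. A point of $E_{a,b}$ consists of a loop $\gamma$ in $Z$ at a point $z$, and a chain of paths joining $u(z)=x_{a},x_{a+1},\dots,x_{b}=v(z)$. Composing the paths gives $E_{a,b}\simeq Z^{S^{1}}\times_{Z}\mathrm{Eq}(u,v)$. The transition maps keep $\gamma$, and concatenate the path with its image under $u$ or $v$, so they are equivalences. Therefore $\mathrm{Eq}(u,v)$ is a retract of $E_{0,1}\simeq M^{h\Z}$, naturally in $(u,v)$. As $M$ is built by products and colimits, $W$ is stable under equalizers. This is (2).

Assume (2), and let $f:X\to Y$ be in $W$. For a morphism $Z\to X$, the two evident maps $Z\times X\to X$ have equalizer $Z$, and their composites with $f$ have equalizer $Z\times_{Y}X$. So $Z\to Z\times_{Y}X$ is in $W$, and so is its retraction $Z\times_{Y}X\to Z$. Let $R\subset Y$ be the image of $f$. Every point of $R$ lifts to $X$, so all base changes of $X\to R$ to representable objects are in $W$. Hence all its base changes are in $W$.

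It follows that $R\to Y$ is in $W$, and so is $Y\sqcup_{R}Y\to Y$. Given $Z\to Y$, consider its two lifts to $Y\sqcup_{R}Y$. Their composites to $Y$ have equalizer $E=Z\times_{Y}Y^{S^{1}}$, and the lifts themselves have equalizer $R\times_{Y}E$. So $R\times_{Y}E\to E$ is in $W$, and so is its retract $R\times_{Y}Z\to Z$. Thus all base changes of $f$ are in $W$, which gives (1). \epf

\subsection{A chromatic example}

\begin{thm}\label{chrom}
There are finite shapes $K_{1}$ and $K_{2}$ such that $\{K_{1},K_{2}\}$ satisfies \emph{(C)} and \emph{(S)}, and an accessible localization of some $P(T)$ which preserves $K_{1}$-limits and $K_{2}$-limits and is not left exact.
\end{thm}

\pf Fix an odd prime $p$, and let $E$ be the first Morava $K$-theory at $p$, viewed as an associative ring spectrum. We use two known facts.
\begin{enumerate}
\item[(a)] For $n\geq 3$ and every abelian group $\pi$, the space $B^{n}\pi$ is $E$-acyclic \cite{ah}.
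\item[(b)] There is an $m$ such that every $m$-connected pointed space with $p$-power torsion homotopy groups and vanishing $v_{1}$-periodic homotopy groups is $E$-acyclic (\cite{bo}; see \cite[Prop. 2.11]{lmmt}).
\end{enumerate}
Write $F\langle m\rangle$ for the $m$-connected cover of a pointed space. Call a space $F$ \textit{negligible} if $F\langle 3\rangle$ is $E$-acyclic for every base point. By (a), one may replace $3$ by any larger integer.

\begin{center}\textit{The localization}\end{center}

Let $\mathcal{X}$ be the $\infty$-category of pairs $(B,M)$, where $B$ is a space and $M$ is a local system of $E$-modules on $B$. It is an $\infty$-topos \cite{ho}. The limit of a diagram $(B_{k},M_{k})$ is $(\lim B_{k},\lim e_{k}^{*}M_{k})$, where the $e_{k}:\lim B\to B_{k}$ are the projections.

Let $\mathcal{N}(B)$ be the class of local systems whose colimit over $B\langle 4\rangle$ vanishes for every base point. This is the kernel of the left Kan extension $\pi_{!}$ along $\pi:B\to\tau_{\leq 4}B$, so it is stable under finite limits. Let $W$ consist of the morphisms $(B,M)\to(B',M')$ such that $B\to B'$ is an equivalence and the cofiber of $M\to M'$ is in $\mathcal{N}(B)$. These are the morphisms inverted by the two functors
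$$(B,M)\mapsto B,\qquad(B,M)\mapsto(\tau_{\leq 4}B,\pi_{!}M).$$
Both are left adjoints with presentable target, the second being the localization at $(S^{5},0)\to(*,0)$. By \cite[Prop. 5.5.4.15 and 5.5.4.16]{htt}, $W$ is the class of equivalences of an accessible localization of $\mathcal{X}$.

This localization is not left exact. Let $B=S^{2p-1}$, and let $M$ be the local system with fiber $E$ classified by the unit $v_{1}\in\pi_{2p-2}E$. Its colimit is the cofiber of $v_{1}$, which is zero. Since $B$ is $4$-connected, $(B,M)\to(B,0)$ is in $W$. Its base change $(*,E)\to(*,0)$ is not.

Suppose that $q:B'\to B$ has negligible fibers. We claim that $q^{*}\mathcal{N}(B)\subset\mathcal{N}(B')$. The fiber of $B'\langle 4\rangle\to B\langle 4\rangle$ is $3$-connected and has the same $4$-connected cover as the fiber of $q$. So it is $E$-acyclic, and the colimit of $q^{*}M$ over $B'\langle 4\rangle$ is that of $M$ over $B\langle 4\rangle$. This proves the claim.

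\begin{center}\textit{The shape $K_{1}$}\end{center}

Let $v$ be the Adams self-map of a mod $p$ Moore space, and let $K_{1}$ be a high suspension of its cofiber. It is a finite complex of type $2$, and $\cd_{\F_{p}}K_{1}>0$. Stably, $p$ is nilpotent on $K_{1}$, and $K_{1}\wedge v$ is nilpotent \cite{hs}. We suspend enough for both statements to hold unstably. For every pointed space $Y$, the space $\Map_{*}(K_{1},Y)$ then has $p$-power torsion homotopy groups and no $v_{1}$-periodic homotopy. It is a loop space, so it is negligible by (b).

Let $B$ be a $K_{1}$-diagram of spaces. A fiber of $e_{k}$ is a space of pointed sections over the suspension $K_{1}$, that is, a space of null-homotopies of a clutching map. It is empty or equivalent to $\Map_{*}(K_{1},B_{k})$, and so it is negligible. Hence $M_{k}\in\mathcal{N}(B_{k})$ for all $k$ implies $\lim e_{k}^{*}M_{k}\in\mathcal{N}(\lim B)$. Thus $W$ is stable under $K_{1}$-limits.

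\begin{center}\textit{The shape $K_{2}$}\end{center}

Let $q:G\to S^{1}$ be the mapping torus of a self-map of $S^{2}$ of degree $p$. Its fiber is the telescope $A=S^{2}[1/p]$. Define the finite shape
$$K_{2}=\{0\}\sqcup_{G\times\{0\}}(G\times\Delta^{1})\sqcup_{G\times\{1\}}S^{1}.$$
A $K_{2}$-diagram consists of an object $X_{0}$, an $S^{1}$-diagram $X_{1}$ and a map $X_{0}\to\lim_{G}q^{*}X_{1}$. Its limit is
\begin{equation}\label{k2}
X_{0}\times_{\lim_{G}q^{*}X_{1}}\lim\nolimits_{S^{1}}X_{1},\qquad\text{where}\quad\lim\nolimits_{G}q^{*}X_{1}\simeq\lim\nolimits_{S^{1}}X_{1}^{A}.
\end{equation}
For $\F\neq\F_{p}$, take $X_{0}=0$, and let $X_{1}$ be the rank one local system $H_{2}(A;\F)$. Then $H^{2}(G;q^{*}X_{1})\neq 0$, so this diagram has non-zero $H^{3}$. Therefore $\cd_{\F}K_{2}>0$, and the sieve $\{0\}$ is not coinitial. So $\{K_{1},K_{2}\}$ satisfies (C) and (S).

Since $A$ is $E$-acyclic, (\ref{k2}) shows that the limit of a $K_{2}$-diagram of $E$-modules is its value at $0$. For a diagram $B$ of spaces, it shows that a fiber of $e_{0}$ is the space of fixed points of an action of $\Z$ on a fiber of $B_{1}\to B_{1}^{A}$. The latter is empty or equivalent to $\Omega\Map_{*}(A,B_{1})$, whose homotopy groups are $\Z[1/p]$-modules. So the homotopy groups of the fibers of $e_{0}$ are $\Z[1/p]$-modules in degrees at least $2$, and these fibers are negligible. It follows that $W$ is stable under $K_{2}$-limits.

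\medskip
To conclude, compose this localization with an accessible left exact localization $P(T)\to\mathcal{X}$. \epf

\section{Stacks over $(\infty,n)$-categories}

We now keep left exactness and change the categorical level. We fix $n=m+1$, with $1\leq m<\infty$.

\subsection{Pre-stacks of $(\infty,m)$-categories}

Let $\mathcal{V}$ be the $\infty$-category of small $(\infty,m)$-categories. We recall the following standard facts (see \cite{re1}, \cite[\S 6.1]{gh} and \cite{hi}).

The category $\mathcal{V}$ is cartesian closed and compactly generated by the cells $C_{0},\dots,C_{m}$, and its compact objects are stable under finite products. For $k\geq 1$ the cell $C_{k}$ has two objects $0$ and $1$. A functor is fully faithful if and only if it is right orthogonal to $\{0,1\}\to C_{k}$ for $1\leq k\leq m$. For $N\geq m$, the $(N,m)$-categories are those whose $m$-fold iterated mapping spaces are $(N-m)$-truncated. They are truncated objects of $\mathcal{V}$, and are characterized by a finite limit condition on their spaces of cells. The reflection $t_{N}$ onto them induces maps $\Map(C_{k},X)\to\Map(C_{k},t_{N}X)$ whose connectivity tends to infinity with $N$, uniformly in $X$.

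An $(\infty,n)$-category $T$ is a $\mathcal{V}$-enriched $\infty$-category. We write $T_{0}$ for its underlying $\infty$-category, and put $\Ho(T)=\Ho(T_{0})$. For $T$ small, the enriched presheaves $T^{op}\to\mathcal{V}$ form a presentable $\infty$-category $P_{n}(T)$. Limits, colimits and the powers $F^{C_{k}}$ are computed objectwise, and $\Map(h_{t},F)$ is the space of objects of $F(t)$. We identify a sieve on $t$ in $\Ho(T)$ with the corresponding full subpresheaf of $h_{t}$.

\begin{df}\label{nlex}
A localization of $P_{n}(T)$ is \emph{left exact} if the local objects are stable under powers by the cells, and $W$ is stable under finite limits and under powers by the cells.

For a topology $\tau$ on $\Ho(T)$, a morphism $f$ of $P_{n}(T)$ is a \emph{local equivalence} if $\Map(C_{k},f)$ is a $\tau$-local equivalence in $P(T_{0})$ for all $k$. We write $W_{\tau}$ for the class of such morphisms.
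\end{df}

\subsection{The correspondence}

\begin{thm}\label{higher}
Let $T$ be a small $(\infty,n)$-category. For every topology $\tau$ on $\Ho(T)$, the class $W_{\tau}$ is the class of equivalences of an accessible localization $L_{\tau}$ of $P_{n}(T)$. The rule $\tau\mapsto L_{\tau}$ is a bijection from the topologies on $\Ho(T)$ to the $t$-complete left exact localizations of $P_{n}(T)$.
\end{thm}

\pf We construct $L_{\tau}$, attach a topology to any left exact localization, and compare.

\begin{center}\textit{The localization $L_{\tau}$}\end{center}

A functor $T_{0}^{op}\to\mathcal{V}$ is the same as a left exact functor from the opposite of the category of compact objects of $\mathcal{V}$ to $P(T_{0})$. Composition with the associated stack functor therefore defines an accessible left exact localization $a$ of $\mathrm{Fun}(T_{0}^{op},\mathcal{V})$. The restriction $\rho:P_{n}(T)\to\mathrm{Fun}(T_{0}^{op},\mathcal{V})$ preserves limits and colimits, and $W_{\tau}$ is the class inverted by $a\rho$. So $L_{\tau}$ exists by \cite[Prop. 5.5.4.15 and 5.5.4.16]{htt}. The class $W_{\tau}$ is stable under finite limits. It is stable under powers by cells, because products of cells are compact. It is also stable under products with cells, so the local objects are stable under powers. Thus $L_{\tau}$ is left exact.

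Suppose that $\Map(f,X)$ is an equivalence for all truncated local $X$. The right adjoint of $a\rho$ sends truncated objects to truncated local objects, and $at_{N}$ is the reflection onto the hypersheaves of $(N,m)$-categories. Hence $at_{N}\rho(f)$ is an equivalence for all $N$. It follows that $\Map(C_{k},f)$ induces isomorphisms on all homotopy sheaves. So $L_{\tau}$ is $t$-complete. A sieve is in $W_{\tau}$ if and only if it is covering, so $\tau\mapsto L_{\tau}$ is injective.

\begin{center}\textit{The topology of a left exact localization}\end{center}

Let $L$ be left exact. We first show that $f:F\to G$ is in $W$ as soon as all base changes of all the $f^{C_{k}}$ to representable objects are in $W$. Put $F'=G\times_{LG}LF$, so that $F\to F'$ is in $W$. By the two-out-of-three property, any base change of $(F')^{C_{k}}\to G^{C_{k}}$ to a representable object is in $W$. It is also a base change of a morphism between local objects, so it is right orthogonal to $W$. It is thus an equivalence. Hence $F'\to G$ is an equivalence on all spaces of cells, and $f\in W$.

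Let $\tau$ consist of the sieves which are in $W$. It contains the maximal sieves, and is stable under pull-backs and finite intersections. Call $f$ a \textit{covering} if, for every object of every $G(t)$, the sieve on which it lies in the essential image of $f$ belongs to $\tau$. If $f$ is fully faithful, a base change of $f^{C_{k}}$ to $h_{t}$ is the intersection of at most two such sieves. By the previous paragraph,
\begin{equation}\label{ff}
\text{a fully faithful morphism is in $W$ if and only if it is a covering.}
\end{equation}
The local character axiom follows from (\ref{ff}) as in Corollary \ref{top}, so $\tau$ is a topology.

Let $f:F\to G$ be in $W$, and let $I\subset G$ be its full essential image. The morphism $F\to I$ is a base change of $f$, so $I\to G$ is in $W$, and $f$ is a covering. The same holds for the $f^{C_{k}}$ and their iterated diagonals. Passing to spaces of objects, we get $W\subset W_{\tau}$.

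\begin{center}\textit{Proof of $W=W_{\tau}$ when $L$ is $t$-complete}\end{center}

It suffices to show that a truncated $L$-local object $F$ is $L_{\tau}$-local. The object $L_{\tau}F$ is truncated, and it is $L$-local because $W\subset W_{\tau}$. So we need only prove that a local equivalence $u:F\to G$ between truncated $L$-local objects is an equivalence. The diagonal of $u$ is a morphism of the same kind. By induction on the truncation level of $u$, we may assume that $u$ is a monomorphism.

We claim that for $k\geq 1$ the morphism
$$u_{k}:F^{C_{k}}\longrightarrow G^{C_{k}}\times_{G\times G}(F\times F)$$
is fully faithful. By adjunction, we must show that a monomorphism of $\mathcal{V}$ is right orthogonal to
$$(C_{j}\times\{0,1\})\sqcup_{\{0,1\}^{2}}(\{0,1\}\times C_{k})\longrightarrow C_{j}\times C_{k}$$
for all $j\geq 1$. Lifts are unique if they exist. For existence, we need that this functor factors through no proper subobject of $C_{j}\times C_{k}$. The cells of a subobject form a subset of the set of cells of $C_{j}\times C_{k}$, stable under composition. Every cell $(\beta,\gamma)$ is a composite of cells $(\beta,\mathrm{id})$ and $(\mathrm{id},\gamma)$, where $\mathrm{id}$ denotes an iterated identity of an object. This proves the claim.

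Each $u_{k}$ is a local equivalence, hence a covering, and so it is in $W$ by (\ref{ff}). Its source and target are $L$-local, so it is an equivalence. This shows that $u$ is fully faithful. By (\ref{ff}) again $u$ is in $W$, and it is therefore an equivalence. \epf

\end{document}
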